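# Failure of the Strong Converse for Local Quantum Hypothesis Testing and Secret Key Agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study asymmetric hypothesis testing by two parties restricted to local operations and classical communication (LOCC). We show that the strong converse of the quantum Stein lemma is false in this setting. There are two finite-dimensional states for which LOCC tests attain the quantum relative entropy whenever the allowed type-I error exceeds $1/3$, while at type-I error $1/50$ even separable tests fall short by an arbitrarily large amount. Consequently the regularized locally measured Rényi divergence is discontinuous at order one. The strong converse also fails for distributed testing against independence, and for secret key agreement from a finite-dimensional memoryless source with unlimited two-way public discussion. In these two problems it can fail at any prescribed positive error. All examples rest on one ensemble of orthogonal states: an LOCC measurement identifies any number of samples from it with a fixed probability, although no separable measurement identifies even one of them reliably.

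## I. Introduction

Take two states $\rho$ and $\sigma$ of a finite-dimensional quantum system, and consider the problem

$$
\begin{aligned}
\text{null hypothesis:}&\quad \text{the state is }\rho^{\otimes n},\\
\text{alternative hypothesis:}&\quad \text{the state is }\sigma^{\otimes n}.
\end{aligned}\tag{1}
$$

A test is an operator $0\le\Lambda\le 1$. Its *type-I error* is $1-\operatorname{Tr}\rho^{\otimes n}\Lambda$ and its *type-II error* is $\operatorname{Tr}\sigma^{\otimes n}\Lambda$. Let $\beta_n(\varepsilon)$ be the least type-II error at type-I error at most $\varepsilon$. The quantum Stein lemma [1], [2] states that

$$
\lim_{n\to\infty}-\tfrac1n\log\beta_n(\varepsilon)=D(\rho\|\sigma)\qquad\text{for every }\varepsilon\in(0,1). \tag{2}
$$

That the limit does not depend on $\varepsilon$ is the *strong converse property*.

Tomamichel and Hayashi [3] established this property for classical tests against product and Markov distributions, and showed that Rényi information measures govern the errors on both sides of the threshold. They end by discussing quantum extensions and the converse of Tyagi and Watanabe [4], which reduces secret key agreement to a test of independence. Behind this program lies the expectation that memoryless problems have one sharp threshold, which hypothesis testing and Rényi measures can locate.

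Much subsequent work supports that expectation. Strong converses are known for testing against separable states and similar families [5], for quantum channel discrimination [6], and for private communication over quantum channels [7]. Two basic problems with separated, interacting parties have resisted.

The first is problem (1) with LOCC tests. Brandão, Harrow, Lee and Peres [8] identified the exponent at vanishing error as a regularized measured relative entropy. Independence of $\varepsilon$ is known in special cases, such as a pure state against white noise [9] and certain symmetric states [10]. The latter work, by Rippchen, Sreekumar and Berta, introduced locally measured Rényi divergences for this purpose. See [11], [12] for related results.

The second is secret key agreement with two-way discussion [13], [14]. Here there are upper bounds valid at every error level [4], [15], [16], and strong converses for particular classes of sources [4], [17]. To our knowledge, the general question was open in both problems.

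*Our Contributions.* We answer both questions in the negative for finite-dimensional quantum systems.

1. For LOCC tests, and for separable tests, the exponent in problem (1) can depend on $\varepsilon$. The regularized locally measured Rényi divergence can jump at order one.
2. The same happens in a distributed version of the test against independence studied in [3], and there it happens at arbitrarily small $\varepsilon$.
3. For every $\varepsilon>0$ there is a tripartite source whose two-way key rate at error $\varepsilon$ exceeds its secret key capacity. Hence no converse that holds at every error level can be tight for all sources.

In each case the gap can be made arbitrarily large. It is also the case that one maximally entangled pair, shared once for the whole block, raises the vanishing-error rate by that much.

The common ingredient is an orthogonal ensemble, which we call the *flags*. Alice can reduce her share of $n$ flags to a system of constant dimension without disturbing their labels. Erasing this last system succeeds with a probability independent of $n$. The average flag is separable, however, so the parties can never produce the entanglement that would make the last step certain.

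The reduction combines gate teleportation [18] with exact state merging [19]. The closest earlier phenomena that we know are catalysis in local discrimination [20] and the failure of parallel repetition found by Akibue and Kato [21]. Their ensembles of Bell states have an entangled average, and the success probability tends to one. The strong converse for entanglement distillation is known to fail if correlated catalysts are allowed [22]. Our counterexamples use no auxiliary resource.

*Outline.* Section II fixes the framework. Section III states the results and describes the examples. Section IV analyzes the flags. Sections V, VI and VII treat independence testing, Stein's lemma and key agreement, respectively, and Section VIII concludes.

## II. A Framework for Local Testing and Key Agreement

### A. Local Measurements

All systems are finite-dimensional and logarithms are binary. For a unit vector $\psi$ we also write $\psi$ for its projector. Vectors indexed by strings denote tensor products, and $\operatorname{dist}$ is the Hamming distance.

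A measurement on $A^n\!:\!B^n$ is *separable* (SEP) if each of its elements is a sum of operators $E\otimes F$ with $E,F\ge0$. It can then be refined into elements $|a\otimes b\rangle\langle a\otimes b|$. An LOCC protocol may use any finite number of rounds and outcomes, depending on $n$. Every LOCC measurement is separable.

For $\mathsf M\in\{\mathrm{LOCC},\mathrm{SEP}\}$, let $\mathbb H^{\mathsf M}(\rho\|\sigma)$ denote problem (1) with $\{\Lambda,1-\Lambda\}$ restricted to $\mathsf M$. For a state $\tau_{ABC}$ with $C$ classical, we also consider

$$
\mathbb H^{\mathsf M}_{\rm ind}(\tau):\qquad
\begin{aligned}
\text{null hypothesis:}&\quad \tau_{ABC}^{\otimes n},\\
\text{alternative hypothesis:}&\quad \sigma_{A^nB^n}\otimes\tau_C^{\otimes n}\ \text{ for some }\sigma_{A^nB^n}.
\end{aligned}\tag{3}
$$

Here Alice and Bob perform a measurement in $\mathsf M$ and report its outcome to a detector. The detector holds $C^n$, sends no messages, and makes the decision. The type-II error is maximized over the alternative.

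### B. Operational Quantities

**Definition 1.** For either problem, let $\beta_n(\varepsilon)$ be the infimum of the type-II error over admissible tests with type-I error at most $\varepsilon$. Put

$$
R_\varepsilon=\limsup_{n\to\infty}-\tfrac1n\log\beta_n(\varepsilon),\qquad R_{\rm th}=\lim_{\varepsilon\downarrow0}R_\varepsilon,\qquad R^*_{\rm th}=\lim_{\varepsilon\uparrow1}R_\varepsilon .
$$

The last two are the *threshold rate* and the *strong converse threshold rate*.

In key agreement [14], Alice and Bob apply an LOCC protocol to $\rho_{ABE}^{\otimes n}$ and output $K_A,K_B\in\mathcal K$. The eavesdropper holds $E^n$ and the transcript $\Pi$. The error of the protocol is

$$
\frac12\Big\|\rho_{K_AK_B\Pi E^n}-\frac1{|\mathcal K|}\sum_k|kk\rangle\langle kk|\otimes\rho_{\Pi E^n}\Big\|_1 . \tag{4}
$$

**Definition 2.** The *$\varepsilon$-key rate* $S_\varepsilon$ is the limit superior of the largest $\frac1n\log|\mathcal K|$ attainable with error at most $\varepsilon$. The *secret key capacity* is $S_0=\lim_{\varepsilon\downarrow0}S_\varepsilon$.

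All our lower bounds also hold for the limit inferior.

### C. Information Measures

We write $D(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$. The regularized locally measured Rényi divergence [10] is

$$
D^{\mathsf M,\infty}_\alpha(\rho\|\sigma)=\lim_{n\to\infty}\frac1n\sup D_\alpha(P\|Q).
$$

The supremum runs over measurements in $\mathsf M$, the distributions $P,Q$ are their outcome laws on $\rho^{\otimes n},\sigma^{\otimes n}$, and $D_\alpha$ is the classical Rényi divergence. We also use the standard bound (see [3])

$$
I(X\!:\!Y|V)_P\le D(P\|Q)\qquad\text{whenever } X\leftrightarrow V\leftrightarrow Y\text{ is Markov under }Q. \tag{5}
$$

## III. Main Results and Examples

### A. Statement of Main Results

**Theorem 3.** *For every $\Delta>0$ there are bipartite states $\rho,\sigma$, with $\rho$ separable and $D(\rho\|\sigma)<\infty$, such that for both $\mathsf M=\mathrm{LOCC}$ and $\mathsf M=\mathrm{SEP}$ the problem $\mathbb H^{\mathsf M}(\rho\|\sigma)$ satisfies*

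$$
R_\varepsilon=D(\rho\|\sigma)\quad\text{for }\tfrac13<\varepsilon<1,\qquad\quad R_\varepsilon\le D(\rho\|\sigma)-\Delta\quad\text{for }0<\varepsilon\le\tfrac1{50}.
$$

**Theorem 4.** *For every $\varepsilon\in(0,1)$ and $\Delta>0$ there is a state $\tau_{ABC}$, with $C$ classical, such that for both classes $\mathsf M$ the problem $\mathbb H^{\mathsf M}_{\rm ind}(\tau)$ satisfies*

$$
R_\varepsilon=R^*_{\rm th}=I(AB\!:\!C)_\tau\ \ge\ R_{\rm th}+\Delta .
$$

**Theorem 5.** *For every $\varepsilon\in(0,1)$ and $\Delta>0$ there is a source $\rho_{ABE}$, with $E$ classical and $\rho_{AB}$ separable, such that*

$$
S_\varepsilon\ge S_0+\Delta .
$$

The protocols in these theorems exchange at most three messages. The converses allow any number.

**Corollary 6.**

1. *For the states of Theorem 3, both classes $\mathsf M$ and every $\alpha>1$,*
$$D_\alpha^{\mathsf M,\infty}(\rho\|\sigma)\ge D_1^{\mathsf M,\infty}(\rho\|\sigma)+\Delta .$$
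2. *In each of the three examples, one maximally entangled state, of dimension independent of $n$, increases $R_{\rm th}$ or $S_0$ by at least $\Delta$. In Theorem 3 a single pair of qubits suffices.*

### B. Examples

*1) The flags.* Let $d\ge2$ and let $G$ be a finite subgroup of the projective unitary group of $\mathbb C^d$, with representatives $U_g$ and order $r$. We assume that $G$ is a unitary 2-design. This means that averaging $U^{\otimes2}(\cdot)U^{\dagger\otimes2}$ over $G$ gives the Haar average.

For a $d\times d$ matrix $M$ put $|M\rangle\!\rangle=d^{-1/2}\sum_{j,k}M_{jk}|jk\rangle$, a vector in $A_1=\mathbb C^{d^2}$. Let $B_1$ have the orthonormal basis $\{|g\rangle\}_{g\in G}$. Choose a second orthonormal basis $f_0,\dots,f_{r-1}$ of $B_1$ with $|\langle g|f_t\rangle|^2=1/r$, for instance the Fourier basis of any enumeration of $G$. The flags are the orthonormal vectors

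$$
\psi_t=\sum_{g\in G}\langle g|f_t\rangle\ |U_g\rangle\!\rangle_{A_1}\otimes|g\rangle_{B_1},\qquad t=0,\dots,r-1 .
$$

Their average is separable:

$$
\bar\psi=\frac1r\sum_t\psi_t=\frac1r\sum_g|U_g\rangle\!\rangle\langle\!\langle U_g|\otimes|g\rangle\langle g| . \tag{6}
$$

Fix a unit vector $\phi\in\mathbb C^d$ and put

$$
w(g)=\sqrt d\,|\langle\phi|U_g|\phi\rangle|,\qquad F_G=\Big(\frac1r\sum_gw(g)\Big)^2,\qquad c_G=\min_gw(g)^2,\qquad \gamma=\frac1{6(d^2+1)} .
$$

**Proposition 7.** *Let Alice and Bob hold $\psi_T$, where $T$ is uniform on $\{0,\dots,r-1\}^n$. For every $n$ the following hold.*

- *(a) For each $i$, no separable measurement guesses $T_i$ with probability greater than $1-\gamma$.*
- *(b) Some LOCC measurement outputs $T$ with probability $F_G$, whatever the value of $T$.*
- *(c) Some LOCC measurement outputs $T$ with probability $c_G$ and declares failure otherwise, whatever the value of $T$.*
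- *(d) Given one maximally entangled state of rank $d$, some LOCC measurement outputs $T$ with certainty.*

*In (b)–(d), Alice sends one message and Bob obtains the output.*

We use two standard 2-designs [23].

- The rotation group of the tetrahedron has $d=2$, $r=12$ and $\gamma=1/30$. If the Bloch vector of $\phi$ is a vertex, then $|\langle\phi|U_g|\phi\rangle|^2\in\{1,\frac13\}$. Hence $c_G=2/3$.
- For the Clifford group in prime dimension $d$, take $\phi=|0\rangle$. Its orbit consists of $d+1$ mutually unbiased bases, so $w(g)=1$ for a fraction $d/(d+1)$ of the group. Hence $F_G\ge(d/(d+1))^2$, which tends to $1$.

*2) A flag that selects a basis.* Let $m>r$ be an odd prime. On $A_2=\mathbb C^m$ take the bases

$$
e^t_z=m^{-1/2}\sum_{x=1}^{m}e^{2\pi i(tx^2+zx)/m}|x\rangle,\qquad z=1,\dots,m .
$$

They satisfy $|\langle e^t_z|e^{t'}_{z'}\rangle|^2=1/m$ for $t\ne t'$ [24]. The next lemma says that learning much about $z$ requires knowing the basis. Put

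$$
\eta(h)=\frac{4r(h+\log r)}{\log m}+r\,m^{-1/4}.
$$

**Lemma 8.** *Let $(T,Z)$ be a uniformly distributed pair of strings of length $n$. Let $O$ be the outcome of a measurement with product elements $E_o\otimes F_o$ on $(A_1A_2)^n\!:\!B_1^n$, applied to $\psi_T\otimes e^T_Z$. With $h_o=\frac1nH(Z|T,O=o)$,*

$$
\sum_oP(o)\max\{0,\,1-\eta(h_o)\}\le1-\gamma . \tag{7}
$$

The example for Theorem 4 is

$$
\tau=\frac1{rm}\sum_{t,z}\psi_t\otimes e^t_z\otimes|t,z\rangle\langle t,z|_C . \tag{8}
$$

*3) Two simple hypotheses.* Give Bob a further system $B_2$ with orthonormal basis $|0\rangle,\dots,|m\rangle$. For $\theta,p\in(0,1)$ and $1\le z\le m$ put

$$
\kappa_0=|0\rangle,\qquad\kappa_z=\sqrt{1-\theta}\,|0\rangle+\sqrt\theta\,|z\rangle,\qquad\omega_z=\frac{p\,\kappa_z+(1-\kappa_z)}{m+p}.
$$

The example for Theorem 3, on $A_1A_2\!:\!B_1B_2$, is

$$
\rho=\frac1{rm}\sum_{t,z}\psi_t\otimes e^t_z\otimes\kappa_0,\qquad\sigma=\frac1{rm}\sum_{t,z}\psi_t\otimes e^t_z\otimes\omega_z . \tag{9}
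$$

The state $\rho=\bar\psi\otimes\frac1m\otimes\kappa_0$ is separable. The vectors $\psi_t\otimes e^t_z$ are orthonormal, so

$$
D(\rho\|\sigma)=D(\kappa_0\|\omega_1)=(1-\theta)\log\frac1p+\log(m+p). \tag{10}
$$

Bob can attain this exponent only if he knows $z$. That noncommuting alternatives can be harder to reject together than separately is known from [25].

*4) A source.* Let $q\ge4r$ be prime. Alice holds a point $x=(u,v)\in\mathbb F_q^2$ and Bob holds a line $y=(s,b)\in\mathbb F_q^2$. The pair is uniform on

$$
\Gamma=\big\{(x,y):\ v=su+b,\ \ u\ne0,\ \ s\notin\{0,-1,\dots,-(r-1)\}\big\}.
$$

Note that $|\Gamma|=q(q-1)(q-r)\ge q^3/2$. Independently they hold a flag $\psi_t$ with uniform label. The eavesdropper holds the classical triple

$$
(t,\ v+tu,\ v+b). \tag{11}
$$

This is the example for Theorem 5. The label tells Alice which message she can publish without telling the eavesdropper anything new.

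## IV. Proofs: The Flags

### A. Identifying All Labels

We prove Proposition 7(b)–(d). For $h=(h_0,\dots,h_n)\in G^{n+1}$, define a linear functional on $A_1^n$ by

$$
L_h\big(|M_1\rangle\!\rangle\otimes\dots\otimes|M_n\rangle\!\rangle\big)=\sqrt{d/r^{n+1}}\ \langle\phi|U_{h_0}M_1U_{h_1}\cdots M_nU_{h_n}|\phi\rangle .
$$

Its value on the basis vector $|j_1k_1\cdots j_nk_n\rangle$ is $\prod_{l=0}^n\sqrt{d/r}\,\langle k_l|U_{h_l}|j_{l+1}\rangle$, where $k_0=j_{n+1}=\phi$. Schur orthogonality, applied to each $h_l$, gives $\sum_hL_h^\dagger L_h=1$.

Alice performs this measurement and sends $h$. Bob's unnormalized state is then $r^{-(n+1)/2}W_hf_t$, where $W_h$ is diagonal and

$$
|\langle g|W_h|g\rangle|=w(h_0g_1h_1\cdots g_nh_n),\qquad g\in G^n .
$$

For (b), Bob removes the phases of $W_h$ and measures in the basis $\{f_t\}$. For uniform $g\in G^n$ the product $h_0g_1\cdots g_nh_n$ is uniform on $G$. Hence $\langle f_t|\,|W_h|\,|f_t\rangle=\sqrt{F_G}$ for every $h$, and the total success probability is $F_G$.

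For (c) we may assume $c_G>0$. Bob performs a two-outcome measurement whose success operator is the contraction $\sqrt{c_G}\,W_h^{-1}$. The total probability of success is $c_G$, and on success he holds exactly $f_t$.

For (d), omit the factor $\sqrt{d/r}\,\langle\phi|U_{h_0}$ from $L_h$. By the same calculation this defines an instrument with output space $\mathbb C^d$. On $|U_{g_1}\rangle\!\rangle\otimes\dots\otimes|U_{g_n}\rangle\!\rangle$ its output is $r^{-n/2}U_{g_1}U_{h_1}\cdots U_{g_n}U_{h_n}\phi$. Alice teleports this system to Bob. He returns it to $\phi$ by a unitary controlled on $g$, and again holds exactly $f_t$. ∎

### B. Guessing One Label

We prove Proposition 7(a). The flags other than the $i$-th are in the separable state (6), independently of $T_i$. They can be absorbed into the measurement, so we may take $n=1$.

Let $a=\sum M_{jk}|jk\rangle$ be a unit vector, and put

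$$
\chi(g)=d^2|\langle a|U_g\rangle\!\rangle|^2=d\,|\operatorname{Tr}M^\dagger U_g|^2 .
$$

For uniform $g$ we have $0\le\chi\le d^2$ and $\mathbb E\chi=1$. Let $\nu=\operatorname{Tr}(M^\dagger M)^2\le1$. The 2-design property and Schur orthogonality on the symmetric and antisymmetric subspaces give

$$
\mathbb E\chi^2=d^2\Big(\frac{1+\nu}{d(d+1)}+\frac{1-\nu}{d(d-1)}\Big)\ge\frac{2d}{d+1}\ge\frac43 .
$$

Therefore

$$
\mathbb E\frac{2\chi}{1+\chi}=\mathbb E\Big[\frac{1+\chi}2-\frac{(\chi-1)^2}{2(1+\chi)}\Big]\le1-\frac{1/3}{2(1+d^2)}=1-\gamma .
$$

Define $\Omega=\frac12\sum_g\big(|U_g\rangle\!\rangle\langle\!\langle U_g|+d^{-2}\,1\big)\otimes|g\rangle\langle g|$, so that $\operatorname{Tr}\Omega=r$. For every $b=\sum b_g|g\rangle$ and every $t$, the Cauchy–Schwarz inequality yields

$$
\begin{aligned}
|\langle a\otimes b|\psi_t\rangle|^2&\le\frac1r\Big(\sum_g\frac{\sqrt{\chi(g)}}d|b_g|\Big)^2\\
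&\le\Big(\mathbb E\frac{2\chi}{1+\chi}\Big)\sum_g\frac{1+\chi(g)}{2d^2}|b_g|^2\ \le\ (1-\gamma)\langle a\otimes b|\Omega|a\otimes b\rangle .
\end{aligned}
$$

For a separable measurement $\{M_t\}$ it follows that $\frac1r\sum_t\operatorname{Tr}M_t\psi_t\le\frac{1-\gamma}r\operatorname{Tr}\Omega=1-\gamma$. ∎

### C. Proof of Lemma 8

Define positive operators on $A_2^n$ by $\xi_{o,t}=(rm)^{-n}\langle\psi_t|E_o\otimes F_o|\psi_t\rangle$. Then $P(o,t,z)=\langle e^t_z|\xi_{o,t}|e^t_z\rangle$.

Fix $o$ with $P(o)>0$. Regard the operators $\xi_{o,t}/P(o)$ as an ensemble of states on $A_2^n$ with label $T$. Measuring in the basis $T$ gives an outcome $Z$ with $H(Z|T)=nh_o$. We first construct, for each $i$, a measurement $\{N^{o,i}_t\}_t$ that guesses $T_i$ in this ensemble, with success probability at least $1-\eta(h_o)$ on average over $i$.

*Step 1: measuring in random bases.* Measure the $n$ systems in independent uniform bases $U_1,\dots,U_n\in\{0,\dots,r-1\}$, with outcomes $W_1,\dots,W_n$. Let $V_i=W_i$ if $U_i=T_i$, and let $V_i$ be a blank otherwise. Given $(T,U)$, the nonblank entries of $V$ have the law of the corresponding entries of $Z$. Hence

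$$
\sum_iH(V_i|T,U,W^{<i})\le H(V|T,U)\le nh_o .
$$

Replacing $T$ by $T_i$ in the $i$-th term increases it by at most $I(W_i\!:\!T|U,W^{<i})$. These increases sum to at most $H(T)\le n\log r$.

Let $C_i=(U^{<i},W^{<i})$. Let $\tilde Z_i$ be the outcome obtained if, after the first $i-1$ measurements, system $i$ is measured in the basis $T_i$. Since $U_i$ is uniform and independent of $(T,C_i)$, and the later bases do not affect $W_i$, we have $H(V_i|T_i,U,W^{<i})=\frac1rH(\tilde Z_i|T_i,C_i)$. Thus

$$
\frac1n\sum_iH(\tilde Z_i|T_i,C_i)\le r(h_o+\log r). \tag{12}
$$

*Step 2: recognizing the basis.* Fix $i$. Let $\mathcal L_{t,c}$ be the set of $z$ with $\Pr[\tilde Z_i=z\,|\,T_i=t,C_i=c]\ge m^{-1/4}$, taken to be empty if the condition has probability zero. Then $|\mathcal L_{t,c}|\le m^{1/4}$, and Markov's inequality gives

$$
\Pr[\tilde Z_i\notin\mathcal L_{T_i,C_i}]\le\frac{4H(\tilde Z_i|T_i,C_i)}{\log m}.
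$$

Let $P_{t,c}=\sum_{z\in\mathcal L_{t,c}}e^t_z$. Unbiasedness gives $\|P_{t,c}P_{t',c}\|\le\|P_{t,c}P_{t',c}\|_2\le m^{-1/4}$ for $t\neq t'$. The operator $\sum_tP_{t,c}$ has the same norm as the block matrix $(P_{t,c}P_{t',c})_{t,t'}$, and this norm is at most $1+rm^{-1/4}$.

To guess $T_i$, first obtain $C_i=c$. Then measure system $i$ with the operators $P_{t,c}/(1+rm^{-1/4})$, completed arbitrarily to a measurement. By (12), the success probability averaged over $i$ is at least $1-\eta(h_o)$.

*Step 3: returning to the flags.* Choose $N^{o,i}$ arbitrarily when $P(o)=0$. For each $i$, the operators

$$
M^i_t=m^{-n}\sum_o\operatorname{Tr}_{A_2^n}\!\big[N^{o,i}_tE_o\big]\otimes F_o,\qquad t=0,\dots,r-1,
$$

form a separable measurement on $A_1^n\!:\!B_1^n$. It guesses $T_i$ with probability $\sum_o\sum_{t\in\{0,\dots,r-1\}^n}\operatorname{Tr}N^{o,i}_{t_i}\xi_{o,t}$. By Proposition 7(a) this is at most $1-\gamma$. Averaging over $i$ proves (7). ∎

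## V. Proofs: Testing Against Independence

We prove Theorem 4. Take a Clifford group with $1-F_G<\varepsilon$ and the state (8). It has $I(AB\!:\!C)_\tau=\log(rm)$.

### A. Proof of Achievability

The parties obtain a guess $\hat T$ from Proposition 7(b), and Alice measures $A_2^n$ in the basis $\hat T$ to get $\hat Z$. The detector accepts if $(\hat T,\hat Z)=C^n$. The type-I error is $1-F_G$. Under every alternative $C^n$ is uniform and independent of the guess, so the type-II error is $(rm)^{-n}$. Thus $R_\varepsilon\ge\log(rm)$.

### B. Proof of the Converse

Since $\tau\le rm\ \tau_{AB}\otimes\tau_C$, we have $R^*_{\rm th}\le\log(rm)$.

For the bound on $R_{\rm th}$, refine the measurement into product elements and use the alternative $\tau_{AB}^{\otimes n}\otimes\tau_C^{\otimes n}$. For a test with errors $\varepsilon'$ and $\beta$, data processing gives

$$
(1-\varepsilon')\log\frac1\beta-1\le I(O\!:\!TZ)\le n\log(rm)-H(Z|T,O).
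$$

The function $\eta$ is affine, so Lemma 8 implies

$$
\frac1nH(Z|T,O)\ge\frac{\gamma-rm^{-1/4}}{4r}\log m-\log r .
$$

This is at least $\Delta$ for large $m$. Letting $n\to\infty$ and then $\varepsilon'\to0$ gives $R_{\rm th}\le\log(rm)-\Delta$. ∎

## VI. Proofs: Stein's Lemma Under Local Measurements

We prove Theorem 3. Take the tetrahedral group and the states (9), with $\delta=10^{-4}$ and $\theta=\delta/2$. Fix a prime $m$ so large that

$$
\eta(4+2\delta\log m)=96\,\delta+\frac{48(4+\log12)}{\log m}+12\,m^{-1/4}\le\frac1{100}. \tag{13}
$$

The parameter $p$ is chosen last.

### A. Proof of Achievability

The parties apply Proposition 7(c) and reject the null hypothesis on failure. Under either hypothesis they succeed with probability $2/3$, independently of $(T,Z)$, and Bob then knows $T$ exactly. He sends $T$ to Alice, who measures $Z$ and sends it back.

Bob now exchanges $|Z_i\rangle$ and $|1\rangle$ on the $i$-th copy of $B_2$. This leaves him with $\kappa_0^{\otimes n}$ or $\omega_1^{\otimes n}$, which he tests locally. By (2) and (10), $R_\varepsilon\ge D(\rho\|\sigma)$ for every $\varepsilon>1/3$. The reverse inequality follows from (2), which allows all tests.

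### B. Proof of the Converse

It suffices to treat separable tests and $\varepsilon=1/50$. We show that an outcome with a nearly optimal likelihood ratio must almost determine $Z$ given $T$. Lemma 8 then limits the probability of such outcomes.

*Step 1: a lower bound on $\omega_z$.* The vectors $\kappa_0,\dots,\kappa_m$ form a basis of $B_2$. Let $\lambda_0>0$ be the least eigenvalue of their Gram matrix. For $x=\sum_sx_s\kappa_s$,

$$
\|x\|^2\ge\lambda_0|x_z|^2,\qquad\langle x|(1-\kappa_z)|x\rangle=\min_{\zeta\in\mathbb C}\|x-\zeta\kappa_z\|^2\ge\lambda_0\sum_{s\ne z}|x_s|^2 .
$$

Also $\omega_z\ge\big(p\cdot1+(1-\kappa_z)\big)/(2m+2)$. Put $\lambda=\lambda_0/(2m+2)$, which does not depend on $p$. Inequalities between positive quadratic forms are preserved by tensor products. Hence for all strings $z$ and all $x=\sum_{s\in\{0,\dots,m\}^n}x_s\kappa_s$,

$$
\langle x|\omega_z|x\rangle\ge\lambda^n\sum_sp^{\,n-\operatorname{dist}(z,s)}|x_s|^2 . \tag{14}
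$$

We claim that $R_{1/50}\le R$, where

$$
R=(1-\delta)\log\frac1p+\log\frac{8rm(m+1)}\lambda . \tag{15}
$$

By (10), $D(\rho\|\sigma)-R$ is at least $\frac\delta2\log\frac1p$ minus a constant independent of $p$. The theorem therefore follows from the claim by taking $p$ small.

*Step 2: good outcomes.* Suppose $R_{1/50}>R$. Then along a sequence of blocklengths there are separable tests with type-I error at most $1/50$ and type-II error $o(2^{-nR})$. Refine each into elements $|a_o\otimes b_o\rangle\langle a_o\otimes b_o|$, and let $P$ and $Q$ be the outcome laws under $\rho^{\otimes n}$ and $\sigma^{\otimes n}$.

Call $o$ *good* if $P(o)>0$ and $Q(o)\le2^{-nR}P(o)$. Accepting outcomes that are not good have total $P$-probability $o(1)$, so

$$
P(\text{good})\ge0.98-o(1). \tag{16}
$$

Fix a good $o$, and define coefficients $c(t,z,s)$ by

$$
\frac{(\langle\psi_t|\otimes\langle e^t_z|)\,(a_o\otimes b_o)}{\sqrt{(rm)^nP(o)}}=\sum_sc(t,z,s)\,\kappa_s .
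$$

They have three properties.

- The Schmidt rank of $\psi_t$ is at most $4^n$, and $a_o\otimes b_o$ is a product vector. So for each $t$ the matrix $\big(c(t,z,s)\big)_{z,s}$ has rank at most $4^n$.
- Under the null hypothesis, written as the mixture (9),
$$P(t,z|o)=\Big|\sum_sc(t,z,s)\langle 0^n|\kappa_s\rangle\Big|^2\le(m+1)^n\sum_s|c(t,z,s)|^2. \tag{17}$$
- Put $\mu=(2rm(m+1))^{-n}$. By (14) and (15),
$$\sum_{t}\ \sum_{\operatorname{dist}(z,s)>\delta n}|c(t,z,s)|^2\le\lambda^{-n}p^{-(1-\delta)n}\frac{Q(o)}{P(o)}\le\frac\mu4 . \tag{18}$$

*Step 3: few values of $Z$ remain.* Let $\mathcal Z_t=\{z:P(t,z|o)\ge(2rm)^{-n}\}$. Then $\Pr[Z\notin\mathcal Z_T\,|\,o]\le2^{-n}$. Choose a maximal subset $\mathcal Z_t'\subseteq\mathcal Z_t$ with pairwise distances greater than $2\delta n$.

For $z\in\mathcal Z'_t$, split the row $c(t,z,\cdot)$ into a near part, supported on $\operatorname{dist}(z,s)\le\delta n$, and a far part. By (17) and (18), each near part has squared norm at least $3\mu/4$. The near parts have disjoint supports, while the far parts have total squared norm at most $\mu/4$.

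Consider a linear combination of these rows whose coefficient vector has norm one. Its near parts contribute a vector of norm at least $\sqrt{3\mu/4}$, and its far parts a vector of norm at most $\sqrt{\mu/4}$. So the rows are linearly independent, and the rank bound gives $|\mathcal Z_t'|\le4^n$.

By maximality, the balls of radius $2\delta n$ around $\mathcal Z_t'$ cover $\mathcal Z_t$. Hence $|\mathcal Z_t|\le4^n\,2^nm^{2\delta n}$. For large $n$, uniformly over good $o$,

$$
H(Z|T,O=o)\le1+n(3+2\delta\log m)+2^{-n}n\log m\le n(4+2\delta\log m). \tag{19}
$$

*Step 4: contradiction.* Under the null hypothesis $B_2^n$ is in the fixed state $\kappa_0^{\otimes n}$, so our measurement induces one of the form required in Lemma 8. By (7), (13) and (19),

$$
0.99\,P(\text{good})\le\frac{29}{30},\qquad\text{so}\qquad P(\text{good})<0.977 .
$$

This contradicts (16). ∎

### C. Proof of Corollary 6.1

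For $\alpha>1$, the binary outcome of a test with type-I error at most $1/2$ and type-II error $\beta$ has $D_\alpha\ge\log\frac1\beta-\frac\alpha{\alpha-1}$. Hence $D^{\mathsf M,\infty}_\alpha\ge R_{1/2}=D(\rho\|\sigma)$.

Repeating a fixed block measurement and applying the classical Stein lemma gives $D_1^{\mathsf M,\infty}\le R_{1/50}\le D(\rho\|\sigma)-\Delta$. ∎

## VII. Proofs: Secret Key Agreement

We prove Theorem 5. Take a Clifford group with $1-F_G<\varepsilon$ and the source (11). The prime $q$ is chosen last. Write $X_i=(u_i,v_i)$ and $Y_i=(s_i,b_i)$, and put

$$
L_i=v_i+T_iu_i,\qquad M_i=v_i+b_i .
$$

The eavesdropper thus holds $(T,L^n,M^n)$. The definition of $\Gamma$ gives three facts about a single copy.

- (F1) $y$ and $v+tu$ determine $x$, because $v+tu=(s+t)u+b$ and $s+t\ne0$.
- (F2) Given $v+b$, each of $x$ and $y$ determines the other, because $u,s\neq0$.
- (F3) For $t\ne t'$, the values $v+tu$ and $v+t'u$ determine $x$.

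### A. Proof of Achievability

Bob obtains a guess $\hat T$ from Proposition 7(b) and announces it. Alice announces $v_i+\hat T_iu_i$ for every $i$, together with a random two-universal hash function. By (F1) Bob recovers $X^n$, and both parties hash it.

The event $\hat T=T$ has probability $F_G$, and all data from the flags are independent of $(X^n,Y^n)$. On this event the announced values are $L^n$, which the eavesdropper already has. Given $T$, the pair $(L^n,M^n)$ takes at most $q^{2n}$ values, and together with $X^n$ it determines $Y^n$. Her probability of guessing $X^n$ is therefore at most $(q^2/|\Gamma|)^n\le(2/q)^n$.

By the leftover hash lemma [26], the error conditioned on $\hat T=T$ is at most $\frac12\sqrt{|\mathcal K|(2/q)^n}$. The error (4) is convex in the state, so at every rate below $\log q-1$ it is at most $1-F_G+o(1)$. Hence

$$
S_\varepsilon\ge\log q-1 . \tag{20}
$$

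### B. Proof of the Converse

We need the following property of points and lines, proved in the Appendix.

**Lemma 9.** *Let $X$ be a random string of $N$ points of $\mathbb F_q^2$ and $Y$ a random string of $N$ nonvertical lines, with $X_i\in Y_i$ for all $i$. Then*

$$
H(XY)\le2I(X\!:\!Y)+N\log(5q).
$$

Consider a protocol with error $\varepsilon'$, and put $K=K_A$. We write $a\lesssim b$ if $a\le b+C(n+\varepsilon'\log|\mathcal K|)$ for a constant $C$ that depends only on $G$. In particular, $C$ does not depend on $q$. Fano's inequality and the continuity of conditional entropy give

$$
H(K|K_B)\lesssim0,\qquad\log|\mathcal K|\lesssim H(K|\Pi,T,L^n,M^n). \tag{21}
$$

For fixed classical inputs $x,y$, the protocol measures the flags with product operators $E^x_{\pi,k_A}\otimes F^y_{\pi,k_B}$. These sum to the identity over $(\pi,k_A,k_B)$.

*Step 1: a second label.* Let $T'$ be a conditionally independent copy of $T$ given $(X^n,Y^n,\Pi,K_A,K_B)$, and let $L'_i=v_i+T_i'u_i$. Put

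$$
J=\{i:T_i\ne T_i'\},\qquad\ell=\mathbb E|J|\,\log q,\qquad V=(T,T',\Pi,X_{J^c},Y_{J^c}).
$$

For fixed $x,y$, the variable $T_i'$ is the outcome of a separable measurement on the flags. Proposition 7(a) therefore gives

$$
\ell\ge\gamma n\log q . \tag{22}
$$

*Step 2: comparison with a Markov distribution.* Let $P$ be the law of $(T,T',X^n,Y^n,\Pi,K_A,K_B)$. Define a law $Q$ of the same variables as follows. Draw $T,T'$ independently and uniformly. Draw $(X_i,Y_i)$ uniformly from $\mathbb F_q^2\times\mathbb F_q^2$ for $i\in J$, and uniformly from $\Gamma$ otherwise. Then run the protocol with the flags replaced by maximally mixed states.

Under $Q$, the pairs $(X_J,K_A)$ and $(Y_J,K_B)$ are independent given $V$. On the support of $P$,

$$
P(t,t',x,y,\pi,k_A,k_B)\le P(x,y,\pi,k_A,k_B)\le|\Gamma|^{-n}\operatorname{Tr}E^x_{\pi,k_A}\operatorname{Tr}F^y_{\pi,k_B}.
$$

It follows that $P/Q\le(d^2r^3)^n(q^4/|\Gamma|)^{|J|}\le(2d^2r^3)^nq^{|J|}$. By (5),

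$$
I(X_JK_A\!:\!Y_JK_B|V)\lesssim\ell .
$$

The same argument with every pair drawn from $\Gamma$ gives $I(K_A\!:\!K_B|X_J,Y_J,V)\lesssim0$. Using (21) to replace $K_B$ by $K$, we obtain

$$
I(X_J\!:\!Y_J|V)\lesssim\ell,\qquad H(K|V)+I(X_J\!:\!Y_J|K,V)\lesssim\ell,\qquad H(K|X_J,Y_J,V)\lesssim0 . \tag{23}
$$

*Step 3: the key cannot be fully secret under both labels.* In this step all entropies are conditioned on $V$, and all strings are restricted to $J$. Put $k=H(K)$. Exchanging $T$ and $T'$ preserves $P$, so we may define

$$
k^*=H(K|L,M)=H(K|L',M)\le k .
$$

Lemma 9, applied for each value of $(K,V)$, and (23) give

$$
H(XY)\le k+H(XY|K)\lesssim k+2I(X\!:\!Y|K)+\ell\lesssim3\ell-k . \tag{24}
$$

By (F2) and (F3), the triple $(L,L',M)$ determines $(X,Y)$. Submodularity thus gives $H(LM)+H(L'M)\ge H(XY)+H(M)$. By (F2),

$$
H(M)\ge\max\{H(X|Y),H(Y|X)\}\ge\tfrac12\big(H(XY)-I(X\!:\!Y)\big).
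$$

Combining these two inequalities with (23) and (24),

$$
\begin{aligned}
2k^*&\lesssim H(XY|LM)+H(XY|L'M)\\
&\le H(XY)-H(M)\\
&\le\tfrac12\big(H(XY)+I(X\!:\!Y)\big)\ \lesssim\ 2\ell-\tfrac12k .
\end{aligned}
$$

Since $k\ge k^*$, we conclude that $k^*\lesssim\frac45\ell$.

*Step 4: the key length.* By (F2), at most $q$ values of $(X_i,Y_i)$ are compatible with $(T_i,L_i,M_i)$. We reveal $T'$, and then $(X_{J^c},Y_{J^c})$, to the eavesdropper. By (21) and (22),

$$
\log|\mathcal K|\lesssim n\log r+(n\log q-\ell)+k^*\lesssim n\log q-\frac\ell5\le n\Big(1-\frac\gamma5\Big)\log q .
$$

Letting $n\to\infty$ and then $\varepsilon'\to0$ gives

$$
S_0\le\Big(1-\frac\gamma5\Big)\log q+C .
$$

For large $q$ this is at most $\log q-1-\Delta$. Together with (20), this proves Theorem 5. ∎

### C. Proof of Corollary 6.2

In each of the three achievability proofs, replace Proposition 7(b) or 7(c) by 7(d). The labels are then identified with certainty, so the same rates are attained with vanishing error. ∎

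## VIII. Conclusion

We have shown that memoryless finite-dimensional problems with two separated parties need not have a sharp threshold, even when classical communication is unlimited. For Stein's lemma under LOCC or separable measurements, the threshold rate is smaller than the limit of the regularized Rényi divergences from above. For key agreement, reductions to hypothesis testing that yield strong converse bounds cannot determine the capacity of every source. In both cases the cause is an amount of entanglement that is negligible as a rate but that the parties cannot create.

The examples leave several questions open. The alternative in (9) is not of full rank, and our converse does not cover PPT measurements. The eavesdropper in Theorem 5 does not hold a purification, and the legitimate parties hold quantum systems. So we do not decide the strong converse for a purifying eavesdropper or for fully classical sources. Finally, we have not optimized any constant, and the dimensions we use are very large. It would be useful to know the smallest dimension in which Theorem 3 holds.

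## References

[1] F. Hiai and D. Petz, "The proper formula for relative entropy and its asymptotics in quantum probability," *Commun. Math. Phys.* 143, 1991.

[2] T. Ogawa and H. Nagaoka, "Strong converse and Stein's lemma in quantum hypothesis testing," *IEEE Trans. Inf. Theory* 46, 2000.

[3] M. Tomamichel and M. Hayashi, "Operational interpretation of Rényi information measures via composite hypothesis testing against product and Markov distributions," *IEEE Trans. Inf. Theory* 64, 2018.

[4] H. Tyagi and S. Watanabe, "Converses for secret key agreement and secure computing," *IEEE Trans. Inf. Theory* 61, 2015.

[5] F. Brandão and M. Plenio, "A generalization of quantum Stein's lemma," *Commun. Math. Phys.* 295, 2010; M. Hayashi and H. Yamasaki, arXiv:2408.02722; L. Lami, arXiv:2408.06410.

[6] M. Gao, Z. Ji and C. Liu, arXiv:2609.27196; J. Wang and Y. Yang, arXiv:2609.28635; L. Schmitt and D. Sutter, arXiv:2609.29885.

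[7] H.-C. Cheng, C. Hirche and M. Tomamichel, "The exact strong converse exponent for private communication over quantum channels," arXiv:2609.38144.

[8] F. Brandão, A. Harrow, J. Lee and Y. Peres, "Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements," arXiv:1308.6702.

[9] M. Hayashi and M. Owari, "Tight asymptotic bounds on local hypothesis testing between a pure bipartite state and the white noise state," arXiv:1409.3897.

[10] T. Rippchen, S. Sreekumar and M. Berta, "Locally-measured Rényi divergences," arXiv:2405.05037.

[11] H.-C. Cheng, A. Winter and N. Yu, "Discrimination of quantum states under locality constraints in the many-copy setting," arXiv:2011.13063.

[12] S. Sreekumar, C. Hirche, H.-C. Cheng and M. Berta, "Distributed quantum hypothesis testing under zero-rate communication constraints," arXiv:2410.08937.

[13] U. Maurer, *IEEE Trans. Inf. Theory* 39, pp. 733–742, 1993; R. Ahlswede and I. Csiszár, ibid., pp. 1121–1132.

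[14] I. Devetak and A. Winter, "Distillation of secret key and entanglement from quantum states," *Proc. R. Soc. A* 461, 2005; M. Christandl, A. Ekert, M. Horodecki, P. Horodecki, J. Oppenheim and R. Renner, "Unifying classical and quantum key distillation," *Proc. TCC*, 2007.

[15] M. Wilde, M. Tomamichel and M. Berta, "Converse bounds for private communication over quantum channels," *IEEE Trans. Inf. Theory* 63, 2017.

[16] V. Blakaj, K. Horodecki, S. Poszwa, T. Theurer and M. Winczewski, "NPT states with zero distillable secret key and the relative entropy of secrecy," arXiv:2611.37775.

[17] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," arXiv:1805.04625.

[18] D. Gottesman and I. Chuang, *Nature* 402, pp. 390–393, 1999.

[19] M. Horodecki, J. Oppenheim and A. Winter, "Quantum state merging and negative information," *Commun. Math. Phys.* 269, 2007; H. Yamasaki and M. Murao, "Quantum state merging for arbitrarily small-dimensional systems," *IEEE Trans. Inf. Theory* 65, 2019.

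[20] N. Yu, R. Duan and M. Ying, "Four locally indistinguishable ququad-ququad orthogonal maximally entangled states," *Phys. Rev. Lett.* 109, 2012.

[21] S. Akibue and G. Kato, "Bipartite discrimination of independently prepared quantum states as a counterexample to a parallel repetition conjecture," arXiv:1802.00160.

[22] P. Masajada, A. Philip and A. Streltsov, "Correlated catalysis removes the strong converse for entanglement distillation," arXiv:2611.03148.

[23] D. Gross, K. Audenaert and J. Eisert, "Evenly distributed unitaries: on the structure of unitary designs," *J. Math. Phys.* 48, 2007.

[24] W. Wootters and B. Fields, "Optimal state-determination by mutually unbiased measurements," *Ann. Phys.* 191, 1989.

[25] M. Berta, F. Brandão and C. Hirche, "On composite quantum hypothesis testing," *Commun. Math. Phys.* 385, 2021; M. Mosonyi, Z. Szilágyi and M. Weiner, "On the error exponents of binary state discrimination with composite hypotheses," *IEEE Trans. Inf. Theory* 68, 2022.

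[26] Y. Dodis, R. Ostrovsky, L. Reyzin and A. Smith, "Fuzzy extractors," *SIAM J. Comput.* 38, 2008, Lemma 2.4.

[27] A. Chernov, An. Muchnik, A. Romashchenko, A. Shen and N. Vereshchagin, "Upper semi-lattice of binary strings with the relation 'x is simple conditional to y'," *Theor. Comput. Sci.* 271, 2002.

[28] A. Carbery, B. Stones and J. Wright, "Averages in vector spaces over finite fields," *Math. Proc. Cambridge Philos. Soc.* 144, 2008.

## Appendix: Proof of Lemma 9

An incident point and line are a standard example of mutual information that cannot be extracted [27]. The estimate below is the $L^{3/2}\to L^3$ bound for the finite Radon transform [28], and we include a proof.

First let $N=1$. By Jensen's inequality and then Hölder's inequality,

$$
\begin{aligned}
H(XY)-2I(X\!:\!Y)&=3\,\mathbb E\log\frac{P_X(X)^{2/3}P_Y(Y)^{2/3}}{P_{XY}(X,Y)}\\
&\le3\log\sum_y P_Y(y)^{2/3}\sum_{x\in y}P_X(x)^{2/3}\\
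&\le\log\sum_y\Big(\sum_{x\in y}P_X(x)^{2/3}\Big)^3 .
\end{aligned}
$$

Expand the cube as a sum over ordered triples of points on a common line, and write $p_x=P_X(x)$.

- Each point lies on $q$ nonvertical lines. Triples of equal points thus contribute $q\sum_xp_x^2\le q$.
- Two distinct points lie on at most one line. Triples with exactly two equal points thus contribute at most $3\big(\sum_xp_x^{4/3}\big)\big(\sum_xp_x^{2/3}\big)\le3q^{2/3}$.
- For distinct points, use $(p_1p_2p_3)^{2/3}\le\frac13(p_1p_2+p_2p_3+p_1p_3)$. Each pair has at most $q$ collinear third points, so these triples contribute at most $q$.

The total is at most $5q$, which proves the case $N=1$.

For general $N$, apply this bound to $(X_i,Y_i)$ conditioned on $(X^{<i},Y^{<i})$ and sum over $i$. The lemma follows from

$$
H(XY)=\sum_iH(X_iY_i|X^{<i}Y^{<i}),\qquad I(X\!:\!Y)\ge\sum_iI(X_i\!:\!Y_i|X^{<i}Y^{<i}). \qquad∎
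$$
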